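\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Best uniform approximations of probabilities\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Borel probability measures on $\R^d$, the error of best approximation by $n$ atoms of equal weight is studied relative to the $L^r$-Kantorovich metric, for every $d$, every $r\ge1$, and every norm. A necessary and sufficient condition is established for this error to obey the natural analogue of Zador's formula, and the lower bound in that formula is shown to hold unconditionally. The condition involves a single counting function, which also determines the rate of decay for arbitrary measures. As applications, the uniform quantization coefficient is identified under an optimal tail condition if $r<d$, and for large classes of measures with connected support if $r\ge d$, including the joint Benford distribution. The logarithm in the known bound for $r=d$ is removed.
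\end{abstract}

\noindent
{\bf Keywords.} Best uniform approximation, quantization coefficient, Kantorovich distance, Prokhorov distance, Benford's Law.

\noindent
{\bf MSC2020.} 60B10, 60E15, 62E17, 49Q22.

\section{Introduction}\label{sec1}

Given a Borel probability measure $\mu$ on $\R^d$, as well as $r\ge1$ and $n\in\N$, denote by $e_n(\mu)$ the smallest $L^r$-Kantorovich distance between $\mu$ and a measure of the form $n^{-1}\sum_{j=1}^n\delta_{x_j}$. A minimizer is a {\em best uniform approximation\/} of $\mu$. For instance, if $\mu$ is {\em Benford's Law\/} $\beta_b$, which has density $(x\log b)^{-1}$ on $[1,b]$, then $e_n(\mu)$ measures how closely the significands of $n$ numbers can conform to that law. Berger and Xu \cite{BX} characterized best finite approximations on the line for three metrics, and proved that the rescaled errors for $\beta_b$ converge to explicit limits. Their result on uniform Kantorovich approximations \cite[Cor.4.3, Prop.4.6]{BX} is the case $d=1$, $\mu=\beta_b$ of
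\begin{equation}\label{Z}
\lim\nolimits_{n\to\infty}n^{r/d}e_n(\mu)^r=q\int_{\{\rho>0\}}\rho^{1-r/d}\dd\lambda\,.
\end{equation}
Here $\lambda$ is Lebesgue measure, $\rho$ is the density of the absolutely continuous part of $\mu$, and the constant $q>0$ does not depend on $\mu$. This article determines exactly which $\mu$ satisfy (\ref{Z}), for all $d$ and $r$.

For unconstrained weights, the counterpart of (\ref{Z}) is Zador's classical theorem \cite[Thm.6.2]{GL}. Less is known for equal weights. On the line, (\ref{Z}) holds whenever the quantile function of $\mu$ is absolutely continuous \cite[Thm.5.15]{XB}, and its lower bound holds for every $\mu$ \cite{BJ}; see \cite{BX2} for the L\'evy metric. For $d\ge2$, upper bounds on $e_n(\mu)$ are given in \cite{Bo,C,MM,S}, and the most precise results are due to Quattrocchi \cite{Q}. Assuming $r<d$ and a finite moment of order greater than $dr/(d-r)$, he proves the upper bound in (\ref{Z}). He also proves a lower bound in which $q$ is replaced by the constant of Zador's theorem, and the support of the singular part of $\mu$ is removed from the domain of integration. Formula (\ref{Z}) itself is obtained in \cite{Q} for certain uniform distributions, and for $r<d=2$ under a restriction on the singular part. The existence of the limit in general is left open there, as are the role of the singular part and the characterization of the measures with a given rate of decay \cite[Sec.1.2, 1.6]{Q}. Seeger \cite{S} asks whether the logarithmic factors in the known bounds at critical exponents are necessary.

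The main results of this article are Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}. They assume nothing about $\mu$ beyond a finite $r$-th moment. Consider the union of all balls of radius $t$ with $\mu$-measure at least $1/n$, and let $\Gamma_n(t)$ be $n$ times the mass outside this union, plus the number of its components, minus one. Theorem \ref{thmA} bounds the approximation error from both sides in terms of $\Gamma_n$, with constants independent of $\mu$ and $d$. Theorem \ref{thmB} establishes the lower bound in (\ref{Z}) for every $\mu$. Theorem \ref{thmC} shows that (\ref{Z}) holds, with a finite limit, if and only if the rescaled functions $\Gamma_n$ are uniformly integrable. By Corollary \ref{corD}, it follows that (\ref{Z}) holds in each of these cases, whatever the singular part of $\mu$:
\begin{itemize}
\item $r<d$, and $\mu$ satisfies a tail condition that is best possible and weaker than the moment condition of \cite{Q};
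\item $r=d$, and $\rho>0$ a.e.\ on $\supp\mu$, the latter being compact and connected;
\item $r>d$, and in addition $\supp\mu$ is lower Ahlfors regular, e.g., a convex body.
\end{itemize}
Moreover, $e_n(\mu)=O(n^{-1/d})$ for $r=d$ and every compactly supported $\mu$ (Corollary \ref{corE}). The results concern asymptotics; the characterizations of minimizers in \cite{BX} rely on the order of the line and are not extended here.

The proofs use several ideas from the literature. Passing remainders of mass along a spanning tree is the method of Gigante and Leopardi \cite{GLe} for equal-measure partitions. Decomposition into cubes is classical \cite{GL}, and the comparison of a transport problem on a cube with a relaxed version of it appears in \cite{DSS,Q}. The two versions lead to different constants in those works; Lemma \ref{repair} shows that for best uniform approximations relaxation does not change the constant. Removing small imbalances of density by means of the triangle inequality is familiar from random matching \cite{GT}.

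Section \ref{sec2} fixes notation. Sections \ref{sec3} to \ref{sec5} deal with the order of the error, the lower bound, and the validity of (\ref{Z}), respectively, the last of these ending with Benford's Law and other examples. Section \ref{sec6} lists what remains open.

\section{Probability metrics}\label{sec2}

Throughout, fix $d\in\N$, $r\ge1$, and a norm $|\cdot|$ on $\R^d$. Multiplying the norm by a constant is harmless, so assume that $\max_i|x_i|\le|x|$, with equality if $d=1$. Let $B(x,t)$ be the open ball of radius $t$ about $x$, and $\omega=\lambda(B(0,1))\le2^d$. Cubes are parallel to the axes. The letter $C$ denotes constants depending only on $d$, $r$, and the norm, unless stated otherwise, and ${\rm d}t^r$ is short for $rt^{r-1}{\rm d}t$. The total variation norm of a measure $\alpha$ is $\|\alpha\|$, and $E^c=\R^d\setminus E$.

A {\em plan\/} from $\alpha$ to $\alpha'$ is a measure $\gamma$ on $\R^d\times\R^d$ with marginals $\alpha$ and $\alpha'$. Its {\em cost\/} is $c(\gamma)=\int|x-y|^r\dd\gamma$, and the {\em Kantorovich distance\/} $W_r(\alpha,\alpha')$ is the minimum of $c(\gamma)^{1/r}$ over all plans. If $\alpha,\alpha'$ have equal mass and are concentrated on $E$, then leaving their common part in place yields
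\begin{equation}\label{TV}
W_r(\alpha,\alpha')^r\le(\diam E)^r\,\|\alpha-\alpha'\|\,.
\end{equation}
By Strassen's theorem \cite[Sec.11.6]{D}, the {\em Prokhorov distance\/} of two probability measures is the infimum of all $t>0$ such that $\gamma(|x-y|>t)\le t$ for some plan $\gamma$ between them.

A {\em configuration\/} is a finite sum of unit point masses, with repetitions allowed. If $\|\alpha\|\in\N$, let $V(\alpha)$ be the minimum of $W_r(\alpha,\nu)^r$ over all configurations $\nu$ of the same mass. Clearly $V(\alpha+\alpha')\le V(\alpha)+V(\alpha')$. Let $\cP_r$ be the set of probability measures with finite $r$-th moment. For $\mu\in\cP_r$ write $\mu=\rho\lambda+\mu^s$ with $\mu^s$ singular, and
$$
J(\mu)=\int_{\{\rho>0\}}\rho^{1-r/d}\dd\lambda\in[0,+\infty]\,.
$$
Denote by $\mu_n$ the image of $n\mu$ under $x\mapsto n^{1/d}x$. Then
\begin{equation}\label{scale}
e_n(\mu)^r=n^{-1}V(n\mu)\,,\qquad n^{r/d}e_n(\mu)^r=n^{-1}V(\mu_n)\,.
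\end{equation}
With $v_k$ denoting the value of $V$ for Lebesgue measure on a cube of volume $k\in\N$, the constant in (\ref{Z}) is
$$
q=\inf\nolimits_{k\in\N}v_k/k\,.
$$
Subdividing a cube shows that $v_{km^d}\le m^dv_k$ for all $m\in\N$. If $\alpha\le\lambda$, then comparison with a ball about $y$ gives
\begin{equation}\label{ball}
\int|x-y|^r\dd\alpha(x)\ge\frac{d}{d+r}\,\omega^{-r/d}\,\|\alpha\|^{1+r/d}\,.
\end{equation}
Hence $q\ge d(d+r)^{-1}\omega^{-r/d}$. For the maximum norm, and in particular for $d=1$, equality holds (take $k=1$), so $q=2^{-r}d/(d+r)$ in this case.

On most cubes of fixed size, $\mu_n$ is close to a multiple of $\lambda$. To make this precise, let $0<a<\bar a$ and $L,\delta>0$. Tile $\R^d$ by half-open cubes $Q$ of side $L$, and let $\rho_Q=\mu_n(Q)/L^d$. Call $Q$ {\em good\/} if
$$
a\le\rho_Q\le\bar a\,,\qquad Q\subset B(0,\bar an^{1/d})\,,\qquad \bigl\|\mu_n|_Q-\rho_Q\lambda|_Q\bigr\|\le\delta\,.
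$$
Let $\cG_n$ be the family of good cubes, and note that $\#\cG_n\le n/(aL^d)$. Also, let $G_n=n^{-1/d}\bigcup_{Q\in\cG_n}Q$ and $E_{a,\bar a}=\{x\in B(0,\bar a):a<\rho(x)<\bar a\}$.

\begin{prp}\label{good}
Almost every point of $E_{a,\bar a}$ lies in $G_n$ for all large $n$. Moreover, with $J_n=n^{-1}\sum_{Q\in\cG_n}\rho_Q^{1-r/d}L^d$,
$$
\int_{E_{a,\bar a}}\rho^{1-r/d}\dd\lambda\le\liminf\nolimits_{n\to\infty}J_n\le\limsup\nolimits_{n\to\infty}J_n\le J(\mu)\,.
$$
\end{prp}

\begin{proof}
By the Lebesgue differentiation theorem for measures, for $\lambda$-a.e.\ $x$ the cube $Q$ containing $n^{1/d}x$ satisfies $\|\mu_n|_Q-\rho(x)\lambda|_Q\|\to0$, and hence $\rho_Q\to\rho(x)$. This proves the first claim. Now $J_n$ is the integral of the function that equals $\rho_Q^{1-r/d}$ on $n^{-1/d}Q$ for $Q\in\cG_n$, and zero elsewhere. These functions are uniformly bounded and vanish outside $B(0,\bar a)$, so Fatou's lemma applies in both directions.
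\end{proof}

\section{The order of best uniform approximations}\label{sec3}

This section determines the size of $e_n(\mu)$ up to constant factors. Let $\alpha$ be a finite measure with $\|\alpha\|\ge1$. Call an open ball $B$ {\em heavy\/} if $\alpha(B)\ge1$, and {\em light\/} otherwise. For $t>0$, let $U_\alpha(t)$ be the union of all heavy balls of radius $t$, and $N_\alpha(t)$ the number of its connected components. Each component has measure at least $1$, so $N_\alpha(t)\le\|\alpha\|$. Define
$$
\Gamma_\alpha(t)=\alpha\bigl(U_\alpha(t)^c\bigr)+N_\alpha(t)-1\ge0\,.
$$
The first term records mass that is too thinly spread at scale $t$. The remainder counts clusters that may have to exchange mass in order to become integral.

\begin{prp}\label{basic}
If the Borel set $F\subset U_\alpha(t)$ meets at most $M$ components of $U_\alpha(t)$, or if the Borel set $F$ is covered by $M$ open balls of radius $t$, then
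\begin{equation}\label{cover}
\Gamma_\alpha(t)\le\alpha(F^c)+M-1\,.
\end{equation}
In particular, $\Gamma_\alpha$ is non-increasing, and $\Gamma_\alpha\le\|\alpha\|-1$.
\end{prp}

\begin{proof}
In the first case, there are at most $\alpha(U_\alpha(t)\setminus F)$ components that miss $F$, which gives (\ref{cover}). In the second case, apply this to the union of those covering balls that are heavy; each of the others has measure less than $1$. For the last assertions take $F=U_\alpha(s)$ with $s<t$, and $F=\varnothing$.
\end{proof}

\begin{lem}\label{tree}
Let $\|\alpha\|=n\ge2$ be an integer, and $t_0>0$. There exists a plan $\gamma$ from $\alpha$ to a configuration such that
\begin{equation}\label{tail}
\gamma(|x-y|>30t)\le2\Gamma_\alpha(t)\quad\forall t\ge t_0\,.
\end{equation}
Consequently, $V(\alpha)\le2\cdot30^r\int_0^\infty\Gamma_\alpha(t)\dd t^r$.
\end{lem}

\begin{proof}
Omit the subscript $\alpha$, and let $t_k=2^kt_0$. For $k=0,1,\ldots$ in turn, select points of {\em level\/} $k$ as follows: As long as possible, select a point $z$ such that $B(z,t_k)$ is heavy and $z$ has distance at least $4t_k$ from all points selected earlier. Write $B_z$ for this ball. The balls $B_z$ are pairwise disjoint, so the set $Z$ of all selected points is finite; it is non-empty because $n\ge2$. Let $Z_k$ be the set of points of level at most $k$. By maximality,
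\begin{equation}\label{net}
Z_k\subset U(t_k)\subset\bigcup\nolimits_{z\in Z_k}B(z,5t_k)\,.
\end{equation}
If $z$ has level $l>k$, then $B_z$ misses $U(t_k)$, because $t_l+5t_k\le4t_l$. Hence $\#(Z\setminus Z_k)\le\alpha(U(t_k)^c)$.

Consider the graph on $Z$ that joins points at distance less than $10t_k$. Let $W$ be a component of $U(t_k)$. Since $W$ is connected, the centres of those balls in (\ref{net}) that meet $W$ lie in a single component of the graph. The graph therefore has at most $N(t_k)+\#(Z\setminus Z_k)\le\Gamma(t_k)+1$ components. By Kruskal's algorithm, a minimal spanning tree of $Z$ has at most $\Gamma(t_k)$ edges of length at least $10t_k$, for every $k$. Fix such a tree, and a root.

Now move the mass in two steps. First, send each $x$ to a nearest point of $Z$. Each $z\in Z$ receives all of $B_z$, hence mass at least $1$. By (\ref{net}), the mass moved farther than $5t_k$ is at most $\alpha(U(t_k)^c)$. Second, let $f_z<1$ be the fractional part of the total mass at $z$ and its descendants; for the root, $f_z=0$. Of the mass that $z$ received in the first step, send the amount $f_z$ on to the parent of $z$. After this, every vertex carries a non-negative integer mass. The resulting plan satisfies
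$$
\gamma(|x-y|>15t_k)\le\alpha\bigl(U(t_k)^c\bigr)+\Gamma(t_k)\,.
$$
If $N(t_k)\ge1$, the right side is at most $2\Gamma(t_k)$. If $N(t_k)=0$, then $\|\gamma\|=n\le2(n-1)=2\Gamma(t_k)$. Choosing $t_k\in[t,2t[$ yields (\ref{tail}). Finally, $c(\gamma)\le30^r\bigl(nt_0^r+2\int_0^\infty\Gamma\dd t^r\bigr)$, and $t_0$ is arbitrary.
\end{proof}

For a probability measure $\mu$, write $\Gamma_n=\Gamma_{n\mu}$. The converse of Lemma \ref{tree} cannot hold for each individual $n$, since clusters may happen to have integer mass. It does hold on average. Let $I_n=\N\,\cap\,]n/4,n/2]$, and note that $n/5\le\#I_n\le9n/32$ for $n\ge32$.

\begin{lem}\label{converse}
Let $n\ge32$, and for each $m\in I_n$ let $\gamma_m$ be a plan from $\mu$ to a measure $m^{-1}\sum_{i=1}^m\delta_{y_i}$. Then
$$
\Gamma_n(t)\le522\sum\nolimits_{m\in I_n}\gamma_m(|x-y|\ge t)\quad\forall t>0\,.
$$
\end{lem}

\begin{proof}
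Let $U=U_{n\mu}(t)$, $N=N_{n\mu}(t)$, and $\ell_m=\gamma_m(|x-y|\ge t)$. Fix $m$ and write $\gamma_m=\sum_i\alpha_i\otimes\delta_{y_i}$ with $\|\alpha_i\|=1/m$. Call $i$ regular if $\alpha_i(B(y_i,t))\ge1/(2m)$; since $2m\le n$, then $B(y_i,t)\subset U$. Let $\mu^*$ be the sum of $\alpha_i|_{B(y_i,t)}$ over all regular $i$. Then $1-\|\mu^*\|\le2\ell_m$, and so $\mu(U^c)\le2\ell_m$. Averaging over $m$ gives $n\mu(U^c)\le10\sum_m\ell_m$. This proves the claim if $N\le1$, so assume $N\ge2$.

For a component $W$ of $U$, let $k_W$ be the number of regular $i$ with $y_i\in W$. Both $\mu(W)-\mu^*(W)$ and $k_W/m-\mu^*(W)$ are non-negative, and the sum of either over all $W$ is at most $2\ell_m$. With $\langle u\rangle=\dist(u,\Z)$, therefore,
\begin{equation}\label{frac}
\sum\nolimits_W\langle m\mu(W)\rangle\le4m\ell_m\le2n\ell_m\,.
\end{equation}
Since $N\ge2$, each $\mu(W)$ lies in $[1/n,1-1/n]$. For every $u$ in this interval,
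\begin{equation}\label{avg}
\sum\nolimits_{m\in I_n}\langle mu\rangle\ge n/256\,.
\end{equation}
To see this, assume $u\le\frac12$ by symmetry, and let $j=\lceil1/(16u)\rceil\le n/16+1$. Then $\langle mu\rangle+\langle(m+j)u\rangle\ge\langle ju\rangle\ge\frac1{16}$ for all $m$. There are at least $3n/16-3/2\ge n/8$ pairs $\{m,m+j\}$ in $I_n$, and each integer is in at most two of them. This proves (\ref{avg}). Summing (\ref{frac}) over $m$ now yields $N\le512\sum_m\ell_m$.
\end{proof}

Denote by $\pi_n(\mu)$ the analogue of $e_n(\mu)$ for the Prokhorov distance, and let
$$
\Phi_n(\mu)=\frac1n\int_0^\infty\Gamma_n(t)\dd t^r\,,\qquad\Psi_n(\mu)=\inf\{t>0:\Gamma_n(t)\le nt\}\,.
$$

\begin{theorem}\label{thmA}
Let $\mu\in\cP_r$ and $n\ge32$. Then
$$
\tfrac12\,30^{-r}e_n(\mu)^r\le\Phi_n(\mu)\le150\max\nolimits_{m\in I_n}e_m(\mu)^r\,.
$$
In particular, for every $s>0$ the sequence $\bigl(n^se_n(\mu)^r\bigr)$ is bounded if and only if $\limsup_{n\to\infty}n^s\Phi_n(\mu)<+\infty$. Similarly, for every probability measure $\mu$,
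$$
\tfrac1{30}\,\pi_n(\mu)\le\Psi_n(\mu)\le150\max\nolimits_{m\in I_n}\pi_m(\mu)\,.
$$
\end{theorem}

\begin{proof}
Both left-hand inequalities follow from Lemma \ref{tree} with $\alpha=n\mu$. For the upper bound on $\Phi_n$, integrate Lemma \ref{converse} with optimal plans, and use $522\,\#I_n\le150n$. If $t>\max_{m\in I_n}\pi_m(\mu)$, then Lemma \ref{converse} yields $\Gamma_n(150t)\le\Gamma_n(t)\le150nt$, and hence $\Psi_n(\mu)\le150t$.
\end{proof}

\section{A universal lower bound}\label{sec4}

The restriction of a plan to a cube is not a plan for that cube, since it leaves some mass unmatched on both sides. The following lemma bounds the cost of repairing it. What matters is that unmatched mass is charged according to the length $R$ of the displacements, rather than the size $L$ of the cube.

\begin{lem}\label{repair}
Let $\varrho>0$, $R\ge\varrho^{-1/d}$, and let $\nu$ be a configuration in a half-open cube $Q$ of side $L\ge4R$. Assume that the measure $\gamma$ on $Q\times Q$ is concentrated on $\{|x-y|\le R\}$, and that its marginals satisfy $\gamma^1\le\varrho\lambda|_Q$ and $\gamma^2\le\nu$. Then, with $D=\varrho L^d+\|\nu\|-2\|\gamma\|$,
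$$
\bigl(q\varrho^{1-r/d}L^d\bigr)^{1/r}\le c(\gamma)^{1/r}+CR(D+1)^{1/r}+C\varrho^{-2/d}R^{-1}(\varrho L^d)^{1/r}\,.
$$
\end{lem}

\begin{proof}
Dilation by $\varrho^{1/d}$ reduces the claim to $\varrho=1$, $R\ge1$. Enlarging $Q$ increases $D$ by the added volume, so it suffices to assume $L^d\in\N$ and to prove the inequality with $D$ in place of $D+1$.

If $d=1$, let $m_i\le1$ be the mass that $\gamma$ sends to the $i$-th unit atom of $\nu$. By (\ref{ball}),
$$
c(\gamma)\ge q\sum\nolimits_im_i^{r+1}\ge q\sum\nolimits_i\bigl(m_i-r(1-m_i)\bigr)\ge q\bigl(L-(r+1)D\bigr)\,,
$$
which suffices. Henceforth let $d\ge2$.

Partition $Q$ into cubes $P_1,\ldots,P_M$ of side $\ell\in[4R,8R]$, numbered so that consecutive cubes share a face. Let $A_j$ be the open cube of side $\ell/2$ concentric with $P_j$, and $\lambda_j$ the uniform probability on $A_j$. Note that $\lambda(A_j)\ge4$. Extend $\gamma$ to a plan $\bar\gamma$ from $\lambda|_Q$ to a measure $\theta$ by leaving $\lambda|_Q-\gamma^1$ in place. Then $c(\bar\gamma)=c(\gamma)$ and $\|\theta-\nu\|\le D$. Moreover, $\bar\gamma$ sends all mass from $A_j$ into $P_j$, so $\theta(P_j)\ge4$.

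{\em Step 1: Adjusting the number of atoms.} Let $m_j=\theta(P_j)-\nu(P_j)$ and $S_j=m_1+\cdots+m_j$. Then $\sum_j|m_j|\le D$, $S_0=0$, and $S_M\in\Z$. For $u\in[0,1[$ let
$$
k_j=\lfloor S_j+u\rfloor-\lfloor S_{j-1}+u\rfloor\,,\qquad\eta_j=\lfloor S_j+u\rfloor-S_j\,,\qquad h_j=k_j-m_j=\eta_j-\eta_{j-1}\,.
$$
Here $|\eta_j|<1$, $\eta_0=\eta_M=0$, and $|h_j|<1$. Since $\int_0^1|k_j|\dd u=|m_j|$, one can choose $u$ such that $\sum_j|k_j|\le D$, and then $\sum_j|h_j|\le2D$. As $\nu(P_j)+k_j=\theta(P_j)+h_j>0$, adding or deleting $|k_j|$ atoms in each $P_j$ produces a configuration $\nu'$ with
$$
\nu'(P_j)=\theta(P_j)+h_j\,,\qquad\|\nu'\|=L^d\,,\qquad\|\nu'-\nu\|\le D\,.
$$

{\em Step 2: Adjusting the density.} Let $\sigma=\lambda|_Q+\sum_jh_j\lambda_j$, a positive measure with density $w$, say. The plan $w(x)\bar\gamma$ leads from $\sigma$ to a measure $\theta'$ with $\theta'(P_j)=\nu'(P_j)$ for all $j$, and it differs from $\bar\gamma$ by at most $2D$ in total variation. Thus $\|\theta'-\nu'\|\le4D$. Using (\ref{TV}) in each $P_j$,
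\begin{equation}\label{step2}
W_r(\sigma,\theta')^r\le c(\gamma)+2DR^r\,,\qquad W_r(\theta',\nu')^r\le CDR^r\,.
\end{equation}

{\em Step 3: Restoring the density.} Summation by parts gives
$$
\sigma-\lambda|_Q=\sum\nolimits_{j=1}^{M-1}\eta_j(\lambda_j-\lambda_{j+1})\,.
$$
Let $T_j$ be the convex hull of $A_j\cup A_{j+1}$, a box with cross-section $(\ell/2)^{d-1}$. The positive measures
$$
\tfrac12\lambda|_{T_j}\quad\mbox{and}\quad\tfrac12\lambda|_{T_j}+\eta_j(\lambda_j-\lambda_{j+1})
$$
both are uniform on cross-sections. Their distribution functions along the axis of $T_j$ differ by less than $1$, and the first is linear with slope $\frac12(\ell/2)^{d-1}\ge R$. Monotone rearrangement along the axis therefore transports one to the other with displacements at most $C/R$. Each point lies in at most two of the $T_j$. Adding these plans, and leaving the remaining mass in place, yields $W_r(\lambda|_Q,\sigma)\le CL^{d/r}/R$.

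Since $qL^d\le W_r(\lambda|_Q,\nu')^r$, the claim follows from this, (\ref{step2}), and the triangle inequality.
\end{proof}

The next result shows that the right side of (\ref{Z}) is a lower bound even if long displacements are truncated. This stronger form is needed in Section \ref{sec5}.

\begin{theorem}\label{thmB}
Let $\mu\in\cP_r$, and for each $n$ let $\gamma_n$ be a plan from $\mu_n$ to a configuration $\nu_n$. Then
$$
\lim\nolimits_{S\to\infty}\liminf\nolimits_{n\to\infty}\frac1n\int\min\{|x-y|,S\}^r\dd\gamma_n\ge qJ(\mu)\,.
$$
In particular, $\liminf_{n\to\infty}n^{r/d}e_n(\mu)^r\ge qJ(\mu)$.
\end{theorem}

\begin{proof}
Fix $0<a<\bar a$, $S>\max\{1,a^{-2/d}\}$, $L>4S$, and $\delta=1$. With $\tau_n(t)=n^{-1}\gamma_n(|x-y|>t)$, the truncated cost in the theorem is $c_n=\int_0^S\tau_n\dd t^r$. Since $\int_{\sqrt S}^St^r\tau_n(t)\dd t/t\le c_n$, there exists $R=R_n\in[\sqrt S,S]$ with
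\begin{equation}\label{pigeon}
R^r\tau_n(R)\le2c_n/\log S\,.
\end{equation}
Call a pair $(x,y)$ long if $|x-y|>R$. For $Q\in\cG_n$, let $Q'$ and $Q''$ be the open cubes concentric with $Q$ of sides $L-2R$ and $L-4R$, respectively. Restrict $\gamma_n$ to the pairs with $y\in Q'$ that are not long. These pairs have $x\in Q$, and they include every pair with $x\in Q''$ that is not long. Multiply this restriction by $f(x)$, where $f\le1$ is the density of $\min\{\mu_n|_Q,\rho_Q\lambda|_Q\}$ with respect to $\mu_n|_Q$. This removes mass at most $1$. The resulting measure $\gamma_Q$ satisfies the assumptions of Lemma \ref{repair}, with $\varrho=\rho_Q$ and $\nu=\nu_n|_{Q'}$. Its defect is
$$
D_Q\le2+\mu_n(Q\setminus Q'')+\gamma_n(\mbox{long},\,x\in Q)+\gamma_n(\mbox{long},\,y\in Q)\,,
$$
where $\mu_n(Q\setminus Q'')\le1+4d\bar aSL^{d-1}$. Consequently,
$$
\frac1n\sum\nolimits_{Q\in\cG_n}(D_Q+1)\le2\tau_n(R)+\varepsilon_L\,,\qquad\varepsilon_L=\frac{4L^{-d}+4d\bar aSL^{-1}}{a}\,.
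$$
Also, $\sum_Qc(\gamma_Q)\le nc_n$ and $\sum_Q\rho_QL^d\le n$. Lemma \ref{repair}, Minkowski's inequality, and (\ref{pigeon}) now give
$$
(qJ_n)^{1/r}\le c_n^{1/r}\bigl(1+C(\log S)^{-1/r}\bigr)+CS\varepsilon_L^{1/r}+Ca^{-2/d}S^{-1/2}\,.
$$
Let $n\to\infty$, using Proposition \ref{good}. Then let $L\to\infty$, then $S\to\infty$, and finally $a\to0$ and $\bar a\to\infty$. The last assertion follows from (\ref{scale}).
\end{proof}

In particular, (\ref{Z}) always holds if $J(\mu)=+\infty$.

\section{Uniform quantization coefficients}\label{sec5}

This section first characterizes the validity of (\ref{Z}) in general, and then turns to explicit conditions and examples.

\subsection{The general criterion}

The upper bound in (\ref{Z}) is obtained by cutting cubes out of $\mu_n$ and applying Lemma \ref{tree} to what remains. The following lemma shows that, at large scales, this does not increase $\Gamma$.

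\begin{lem}\label{holes}
Let $d\ge2$, and let $H$ be a union of finitely many open cubes with disjoint closures. Assume that $\alpha'\le\alpha$, $\|\alpha'\|\ge1$, $\alpha'(H)=0$, and $\alpha'=\alpha$ outside $\overline H$. If $\alpha'(B(z,T))\ge1$ for all $z\in\partial H$, then $\Gamma_{\alpha'}(2t)\le\Gamma_\alpha(t)$ for all $t\ge T$.
\end{lem}

\begin{proof}
Let $F=U_\alpha(t)\setminus H$, and note that $\partial H\subset F$. Every $x\in F$ lies in an $\alpha$-heavy ball $B(y,t)$. If this ball misses $\partial H$, then it misses $\overline H$ and is $\alpha'$-heavy. If it contains some $z\in\partial H$, then $B(y,2t)\supset B(z,T)$ is $\alpha'$-heavy. Thus $F\subset U_{\alpha'}(2t)$.

The boundary of a cube is path-connected since $d\ge2$. Any path in $U_\alpha(t)$ between two points of $F$ can therefore be rerouted along $\partial H$ so as to stay in $F$. Hence $F$ meets at most $N_\alpha(t)$ components of $U_{\alpha'}(2t)$. As $\alpha'(F^c)\le\alpha(U_\alpha(t)^c)$, the claim follows from (\ref{cover}).
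\end{proof}

Given $\mu\in\cP_r$, define
$$
g_n(t)=n^{-1}\Gamma_n(tn^{-1/d})=n^{-1}\Gamma_{\mu_n}(t)\in[0,1]\,,
$$
so that $n^{r/d}\Phi_n(\mu)=\int_0^\infty g_n\dd t^r$. By Theorem \ref{thmA}, the sequence $\bigl(n^{1/d}e_n(\mu)\bigr)$ is bounded precisely if these integrals are eventually bounded. For (\ref{Z}), boundedness has to be replaced by uniform integrability.

\begin{theorem}\label{thmC}
For every $d\in\N$, $r\ge1$, and $\mu\in\cP_r$, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\lim_{n\to\infty}n^{r/d}e_n(\mu)^r=qJ(\mu)<+\infty$;
\item[{\rm(ii)}] $\displaystyle\lim\nolimits_{T\to\infty}\limsup\nolimits_{n\to\infty}\int_T^\infty g_n(t)\dd t^r=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Let $\gamma_m$ be a plan attaining $V(\mu_m)$, and $\tau_m(t)=m^{-1}\gamma_m(|x-y|\ge t)$. Then $\int_0^\infty\tau_m\dd t^r\to qJ(\mu)$, so Theorem \ref{thmB} implies that
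$$
\lim\nolimits_{S\to\infty}\limsup\nolimits_{m\to\infty}\int_S^\infty\tau_m\dd t^r=0\,.
$$
Since $(m/n)^{1/d}\ge\frac14$ for $m\in I_n$, Lemma \ref{converse} gives $g_n(t)\le522n^{-1}\sum_{m\in I_n}\tau_m(t/4)$, and (ii) follows.

Conversely, assume (ii). Then $\bigl(n^{1/d}e_n(\mu)\bigr)$ is bounded, and $J(\mu)<+\infty$ by Theorem \ref{thmB}. It remains to show that $\limsup_{n\to\infty}n^{-1}V(\mu_n)\le qJ(\mu)$.

\smallskip
{\em The case $d\ge2$.} Fix $a>0$ and $0<\varepsilon<1$, and define $T$ by $a\omega T^d=4$. Choose $k\in\N$ with $v_k\le(q+\varepsilon)k$, a compact $\lambda$-null set $K$ with $\mu^s(K^c)\le\varepsilon$, and $\bar a>a$ so large that
$$
\int_{E_{a,\bar a}^c}\rho\dd\lambda\le\varepsilon+\int_{\{\rho\le a\}}\rho\dd\lambda\,.
$$
Choose $L>4T$ so large that, for every $\varrho\in[a,\bar a]$, the interval $[(1-\varepsilon)\varrho L^d,\varrho(L-4T)^d]$ contains a number $km^d$ with $m\in\N$. The value of $\delta<1$ is specified shortly.

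For $Q\in\cG_n$, let $k_Q$ be such a number for $\varrho=\rho_Q$. Thus $v_{k_Q}\le(q+\varepsilon)k_Q$. The open cube of side $L-2T$ concentric with $Q$ has $\mu_n$-measure at least $k_Q+a(2T)^d-\delta>k_Q$. Hence there exist a concentric open cube $H_Q$ of side at most $L-2T$, and a measure $\alpha_Q$ with
$$
\mu_n|_{H_Q}\le\alpha_Q\le\mu_n|_{\overline{H_Q}}\,,\qquad\|\alpha_Q\|=k_Q\,.
$$
Since $Q$ is good, $|k_Q-\rho_Q\lambda(H_Q)|\le\delta$, and $\alpha_Q$ differs by at most $2\delta$ in total variation from the uniform measure of mass $k_Q$ on $H_Q$. For the latter, $V$ has the value $(\lambda(H_Q)/k_Q)^{r/d}v_{k_Q}$. By (\ref{TV}),
$$
V(\alpha_Q)^{1/r}\le\bigl((1+\delta)^{r/d}(q+\varepsilon)\rho_Q^{1-r/d}L^d\bigr)^{1/r}+CL\delta^{1/r}\,.
$$
Choose $\delta$, independently of $n$ and $Q$, so small that this implies
\begin{equation}\label{inner}
V(\alpha_Q)\le(q+2\varepsilon)\rho_Q^{1-r/d}L^d\,.
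\end{equation}

The remainder $\alpha'=\mu_n-\sum_{Q\in\cG_n}\alpha_Q$ has integer mass. For $Q\in\cG_n$,
$$
2\le a(4T)^d\le\alpha'(Q)\le\varepsilon\mu_n(Q)\,,
$$
so $\|\alpha'\|\ge2$ whenever $n\ge2$. If $z\in\partial H_Q$, then $B(z,T)\subset Q$, and at least half the volume of this ball lies outside $\overline{H_Q}$. Thus $\alpha'(B(z,T))\ge\frac12a\omega T^d-\delta\ge1$, and by Lemma \ref{holes},
\begin{equation}\label{large}
\frac1n\int_{2T}^\infty\Gamma_{\alpha'}\dd t^r\le2^r\int_T^\infty g_n\dd t^r\,.
\end{equation}
Next fix any $t>0$. Since $K$ is compact and $\lambda$-null, $n^{1/d}K$ can be covered by $o(n)$ balls of radius $t$. By (\ref{cover}),
$$
\frac1n\Gamma_{\alpha'}(t)\le\frac1n\sum\nolimits_{Q\in\cG_n}\alpha'(Q)+\mu^s(K^c)+\int_{G_n^c}\rho\dd\lambda+o(1)\,.
$$
By Proposition \ref{good}, the upper limit of the right side is at most $3\varepsilon+\int_{\{\rho\le a\}}\rho\dd\lambda$. As $\Gamma_{\alpha'}\le n$, Fatou's lemma yields
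\begin{equation}\label{small}
\limsup\nolimits_{n\to\infty}\frac1n\int_0^{2T}\Gamma_{\alpha'}\dd t^r\le CT^r\varepsilon+C\int_{\{0<\rho\le a\}}\rho^{1-r/d}\dd\lambda\,,
\end{equation}
where $T^r=Ca^{-r/d}$ has been used. Now $V(\mu_n)\le\sum_QV(\alpha_Q)+V(\alpha')$. Bound the sum by (\ref{inner}) and Proposition \ref{good}, and $V(\alpha')$ by Lemma \ref{tree}, (\ref{large}), and (\ref{small}). Letting $\varepsilon\to0$ gives
$$
\limsup_{n\to\infty}\frac{V(\mu_n)}n\le qJ(\mu)+C\int_{\{0<\rho\le a\}}\rho^{1-r/d}\dd\lambda+C\limsup_{n\to\infty}\int_T^\infty g_n\dd t^r\,.
$$
As $a\to0$, and hence $T\to\infty$, the last two terms tend to zero.

\smallskip
{\em The case $d=1$.} Let $F$ be the distribution function of $\mu$, and $G$ its quantile function. For $\mu$-a.e.\ $x$, either $F'(x)=\rho(x)\in\,]0,+\infty[$, or $F'(x)=+\infty$, or $x$ is an atom. Correspondingly, for a.e.\ $u$, the derivative $G'(u)$ equals $1/\rho(G(u))$ in the first case and zero in the other two. Since $G$ maps Lebesgue measure on $]0,1[$ to $\mu$, it follows that $\int_0^1(G')^r\dd u=J(\mu)$.

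Apply Lemma \ref{tree} to $\mu_n$ with $t_0=1$, and let $ny_1\le\cdots\le ny_n$ be the atoms of the resulting configuration. For $u\in[(j-1)/n,j/n[$ let
$$
u_n=\frac{2j-1}{2n}\,,\qquad f_n(u)=n|G(u)-y_j|\,,\qquad\tilde f_n(u)=n|G(u)-G(u_n)|\,.
$$
On the line, the monotone plan minimizes the integral of every convex function of $x-y$, in particular of $\max\{|x-y|-S,0\}^r$. By (\ref{tail}) and (ii), therefore, $(f_n^r)$ is uniformly integrable. As $G$ is monotone, $f_n\ge n|G(u_n)-y_j|$ on at least half of the $j$-th interval. Hence $(\tilde f_n^r)$ is uniformly integrable too. Wherever $G$ is differentiable, $\tilde f_n(u)-G'(u)\,n|u-u_n|\to0$. The functions $(n|u-u_n|)^r$ are bounded and $1/n$-periodic, with mean $2^{-r}/(r+1)=q$. Consequently,
$$
n^re_n(\mu)^r\le\int_0^1\tilde f_n^r\dd u\to q\int_0^1(G')^r\dd u=qJ(\mu)\,.\qedhere
$$
\end{proof}

\subsection{Explicit conditions}

To check condition (ii) for $r\ge d$, it is convenient to use the $1$-Lipschitz function
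$$
s_n(x)=\inf\{t>0:n\mu(B(x,t))\ge1\}\,.
$$

\begin{lem}\label{conn}
Let $K$ be compact and connected, $\mu(K)=1$, $n\ge2$, and $t_k=2^kt_0$ with $t_0>0$. For each $k\ge0$ there exists a finite set $X_k\subset K$ with mutual distances at least $t_k$, such that $n\mu(B(p,t_k))<1$ for all $p\in X_k$, and
\begin{equation}\label{sum}
\int_{t_0}^\infty\Gamma_n\dd t^r\le C\sum\nolimits_{k\ge0}t_k^r\,\#X_k\,.
\end{equation}
If $r=d$, then moreover
\begin{equation}\label{vol}
\int_{t_0}^\infty\Gamma_n\dd t^d\le C\lambda\bigl(\{x:s_n(x)\ge t_0/2,\ \dist(x,K)\le\max\nolimits_Ks_n\}\bigr)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $U_k=U_{n\mu}(t_k)$ and $K_k=K\cap\overline{U_{k+1}}\setminus U_k$. For $p\in K_k$, the ball $B(p,t_k)$ is light, and $t_k\le s_n(p)\le4t_k$. Let $X_k$ be a maximal subset of $K_k$ with mutual distances at least $t_k$. The balls $B(p,t_k)$ with $p\in X_k$ cover $K_k$, and $K\setminus U_k\subset\bigcup_{l\ge k}K_l$. Hence $n\mu(U_k^c)\le\sum_{l\ge k}\#X_l$.

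Every component $W$ of $U_k$ meets $K$. If there are at least two components, then, $K$ being connected, $\partial W$ contains a point of $K$. This point lies in $K_k$, and $W$ contains a ball of radius $t_k$ whose centre is within $2t_k$ of it. That ball lies in $B(p,4t_k)$ for some $p\in X_k$. Comparing volumes shows that there are at most $4^d\#X_k$ components. In any case, therefore,
$$
\Gamma_n(t_k)\le4^d\#X_k+\sum\nolimits_{l\ge k}\#X_l\,,
$$
and (\ref{sum}) follows since $\Gamma_n$ is non-increasing.

For fixed $k$, the balls $B(p,t_k/2)$ with $p\in X_k$ are disjoint, and $t_k/2\le s_n\le9t_k/2$ on each of them. Hence no point lies in more than four such balls as $k$ varies. All these balls are contained in the set appearing in (\ref{vol}), so (\ref{vol}) follows from (\ref{sum}).
\end{proof}

\begin{cor}\label{corE}
Let $r=d$. If $\mu$ is supported in a ball of radius $R$, then $e_n(\mu)\le CRn^{-1/d}$ for all $n\in\N$.
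\end{cor}

\begin{proof}
Assume $R=1$ and $n\ge2$, and let $K$ be the closed ball. Then $s_n\le2$ on $K$, so the right side of (\ref{vol}) is bounded independently of $t_0$. Let $t_0\to0$ and apply Lemma \ref{tree}.
\end{proof}

This improves the bound $O\bigl((n^{-1}\log n)^{1/d}\bigr)$ of \cite{C,S}. It is analogous to the classical bound on the sum of $d$-th powers of edge lengths in a minimal spanning tree \cite{St}.

\begin{cor}\label{corD}
Let $\mu$ be a probability measure on $\R^d$, and $K=\supp\mu$. Formula {\rm(\ref{Z})} holds in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $r<d$, and with $A_k=\{2^{k-1}\le|x|<2^k\}$,
\begin{equation}\label{lorentz}
\sum\nolimits_{k\ge1}2^{kr}\mu(A_k)^{1-r/d}<+\infty\,;
\end{equation}
\item[{\rm(ii)}] $r=d$, the set $K$ is compact and connected, and $\rho>0$ $\lambda$-a.e.\ on $K$;
\item[{\rm(iii)}] $r>d$, the set $K$ is as in {\rm(ii)}, $\rho>0$ $\lambda$-a.e.\ on $K$, and for some $\kappa>0$,
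\begin{equation}\label{ahlfors}
\lambda\bigl(K\cap B(x,t)\bigr)\ge\kappa t^d\quad\forall x\in K,\ 0<t\le\diam K\,.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
In each case $\mu\in\cP_r$. By Theorem \ref{thmB}, assume that $J(\mu)<+\infty$. It suffices to verify condition (ii) of Theorem \ref{thmC}.

(i) Cover $B(0,t)$ by one ball of radius $t$. For each $k\in\Z$ with $2^k>t$, either cover $A_k$ by at most $C(2^k/t)^d$ such balls or leave it uncovered, whichever contributes less to (\ref{cover}). This gives, for all $n$,
$$
g_n(t)\le g(t):=\sum\nolimits_{k\in\Z}\min\{\mu(A_k),C2^{kd}t^{-d}\}\,.
$$
Since $r<d$, one finds $\int_0^\infty g\dd t^r\le C\sum_{k\in\Z}2^{kr}\mu(A_k)^{1-r/d}<+\infty$.

(ii) Let $Y_n$ be the set in (\ref{vol}) with $t_0=Tn^{-1/d}$, so that $\int_T^\infty g_n\dd t^d\le C\lambda(Y_n)$. Since $K$ is the compact support of $\mu$, one has $\max_Ks_n\to0$. A point $x$ that lies in infinitely many $Y_n$ therefore belongs to $K$, and it satisfies $n\mu(B(x,Tn^{-1/d}/4))<1$ infinitely often. For a.e.\ such $x$, this implies $\omega\rho(x)(T/4)^d\le1$. The sets $Y_n$ are uniformly bounded, so
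$$
\limsup\nolimits_{n\to\infty}\lambda(Y_n)\le\lambda\bigl(\{x\in K:\rho(x)\le CT^{-d}\}\bigr)\,,
$$
which tends to zero as $T\to\infty$.

(iii) Here $C$ may depend on $\kappa$. Apply Lemma \ref{conn} with $t_0=Tn^{-1/d}$. If $X_k\ne\varnothing$, then $t_k\le\diam K$. The sets $K\cap B(p,t_k/2)$ with $p\in X_k$ are disjoint, each having volume at least $\kappa(t_k/2)^d$ and $\mu$-measure less than $1/n$. By Markov's inequality, $\rho\le C/(nt_k^d)=C(2^kT)^{-d}$ on at least half of each. Hence $t_k^d\#X_k\le C\lambda(K\cap\{\rho\le C(2^kT)^{-d}\})$, and by (\ref{sum}),
\begin{align*}
\int_T^\infty g_n\dd t^r&\le C\sum\nolimits_{k\ge0}(2^kT)^{r-d}\lambda\bigl(K\cap\{\rho\le C(2^kT)^{-d}\}\bigr)\\
&\le C\int_{\{0<\rho\le CT^{-d}\}}\rho^{1-r/d}\dd\lambda\,.
\end{align*}
The last integral tends to zero as $T\to\infty$.
\end{proof}

\begin{rem}\label{sharp}
(i) Condition (\ref{lorentz}) holds if $\mu$ has a finite moment of order greater than $r^*=dr/(d-r)$. No weaker condition on the numbers $\mu(A_k)$ ensures a finite limit: If $\mu$ is uniform on each $A_k$ with $k\ge1$ and vanishes elsewhere, then $J(\mu)$ is a constant multiple of the series in (\ref{lorentz}). For instance, if $\mu(A_k)$ is proportional to $2^{-kr^*}k^{-d/(d-r)}$, then $\mu$ has a finite moment of order $r^*$, yet $n^{1/d}e_n(\mu)\to+\infty$. Thus, in contrast to Corollary \ref{corE}, the logarithm in \cite[Thm.1.1]{S} cannot be dropped at a finite critical moment.

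(ii) For $r\ge d$ and compact $K$, connectedness is necessary for (\ref{Z}) to hold with a finite limit. Indeed, if $K$ splits into two compact parts at distance $\Delta>0$, then $\Gamma_n\ge1$ on $[\Delta/8,\Delta/4[$ for all large $n$, and condition (ii) of Theorem \ref{thmC} fails. The obstruction is known for $d=1$ from \cite{XB}; see also \cite{Q}.

(iii) If $d=1$, then (\ref{ahlfors}) holds for every compact interval, while $J(\mu)=+\infty$ whenever $\rho>0$ a.e.\ on an unbounded interval. Corollary \ref{corD} and Theorem \ref{thmB} together thus contain the limit formula of \cite[Thm.5.15]{XB}.
\end{rem}

Denote by $\beta_b^d$ the joint law of $d$ independent Benford significands, which has density $\prod_{i=1}^d(x_i\log b)^{-1}$ on $[1,b]^d$. Corollary \ref{corD} applies to it for every $r$.

\begin{cor}\label{benford}
Let $b>1$, $d\in\N$, and $r\ge1$. Then
$$
\lim\nolimits_{n\to\infty}n^{1/d}e_n(\beta_b^d)=q^{1/r}(\log b)^{1-d/r}\left(\frac{d\,(b^{r/d}-1)}r\right)^{d/r},
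$$
where $q^{1/r}=\frac12\bigl(d/(d+r)\bigr)^{1/r}$ in the case of the maximum norm.
\end{cor}

For $d=1$, division by the normalizing factor $b-1$ used in \cite{BX} gives the coefficient $Q_{r,u}$ found there.

\begin{example}
Let $\mu=\frac12\beta_b^d+\frac12\nu$, where $\nu$ is any singular probability on $[1,b]^d$. For every $r\ge1$, the limit of $n^{1/d}e_n(\mu)$ is $2^{1/d-1/r}$ times the value in Corollary \ref{benford}. If $\nu$ has full support in the cube, then the lower bound of \cite[Thm.1.1]{Q} is zero.
\end{example}

\begin{example}
Let $\mu$ be the product of $d$ copies of $\mbox{\tt Beta}(2,1)$, whose density is not bounded away from zero on $[0,1]^d$. Then $n^{r/d}e_n(\mu)^r$ tends to $q\,2^{d-r}(2-r/d)^{-d}$ if $r<2d$, and to $+\infty$ otherwise.
\end{example}

\begin{example}
Condition (\ref{ahlfors}) cannot simply be omitted. Let $\mu$ be uniform on the cusp $\{x\in\R^2:0\le x_1\le1,\ |x_2|\le x_1^3\}$, so that $\mu(\{x_1\le u\})=u^4$ for $0\le u\le1$, and $J(\mu)<+\infty$. With $u=\frac12n^{-1/4}$, every ball of radius $t\le u/4$ that meets $\{x_1\le u\}$ is light for $n\mu$. Hence $\Gamma_n(t)\ge\frac1{16}$ for these $t$ and $n\ge2$, and $\Phi_n(\mu)\ge8^{-r}n^{-1-r/4}/16$. By Theorem \ref{thmA}, the sequence $\bigl(n^{1/2}e_n(\mu)\bigr)$ is unbounded whenever $r>4$.
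\end{example}

\section{Conclusion}\label{sec6}

The function $\Gamma_n$ decides both at which rate $e_n(\mu)$ decays and whether (\ref{Z}) holds. Two questions are not settled here.

The first concerns the value of $q$. Quattrocchi \cite[Conj.1.2]{Q} conjectures that, for the Euclidean norm, $q$ equals the constant $q_0\le q$ of Zador's theorem, and he proves this for $d\le2$. The results above do not depend on the conjecture, nor do they decide it. Lemma \ref{repair} does show that $q\le\int_P|x|^r\dd\lambda$ for the Voronoi cell $P$ of any lattice of covolume one: Restrict the nearest-point plan to $Q\times Q$, note that $D=O(L^{d-1})$, and let first $L\to\infty$ and then $R\to\infty$. Thus $q=q_0$ whenever a lattice is asymptotically optimal for the unconstrained problem.

The second concerns measures for which $\bigl(n^{1/d}e_n(\mu)\bigr)$ is bounded but condition (ii) of Theorem \ref{thmC} fails. Theorems \ref{thmB} and \ref{thmC} show that then
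$$
\limsup\nolimits_{n\to\infty}n^{r/d}e_n(\mu)^r>qJ(\mu)\,,
$$
but they do not identify the limit points. These depend on arithmetic properties of $\mu$. Already for $r=d$ and $\mu=\frac12(\delta_x+\delta_y)$ with $x\ne y$, the quantity $ne_n(\mu)^d$ alternates between zero and a positive value.

\begin{thebibliography}{99}

\bibitem{BJ} O.~Bencheikh and B.~Jourdain, Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures, {\em J. Approx. Theory\/} {\bf 274} (2022); see also the first version of arXiv:2012.09729.

\bibitem{BX} A.~Berger and C.~Xu, Best finite approximations of Benford's Law, {\em J. Theoret. Probab.} {\bf 32} (2019); arXiv:1803.10370.

\bibitem{BX2} A.~Berger and C.~Xu, Asymptotics of one-dimensional L\'evy approximations, {\em J. Theoret. Probab.} {\bf 33} (2020); arXiv:1809.07891.

\bibitem{Bo} M.T.~Boedihardjo, Optimality of empirical measures as quantizers, arXiv:2508.02615.

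\bibitem{C} J.~Chevallier, Uniform decomposition of probability measures: quantization, clustering and rate of convergence, {\em J. Appl. Probab.} {\bf 55} (2018).

\bibitem{DSS} S.~Dereich, M.~Scheutzow, and R.~Schottstedt, Constructive quantization: approximation by empirical measures, {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 49} (2013); arXiv:1108.5346.

\bibitem{D} R.M.~Dudley, {\em Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{GLe} G.~Gigante and P.~Leopardi, Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces, {\em Discrete Comput. Geom.} {\bf 57} (2017); arXiv:1510.05236.

\bibitem{GT} M.~Goldman and D.~Trevisan, Convergence of asymptotic costs for random Euclidean matching problems, {\em Probab. Math. Phys.} {\bf 2} (2021).

\bibitem{GL} S.~Graf and H.~Luschgy, {\em Foundations of Quantization for Probability Distributions}, Lecture Notes in Math.\ 1730, Springer, 2000.

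\bibitem{MM} Q.~M\'erigot and J.-M.~Mirebeau, Minimal geodesics along volume-preserving maps, through semidiscrete optimal transport, {\em SIAM J. Numer. Anal.} {\bf 54} (2016).

\bibitem{Q} F.~Quattrocchi, Asymptotics for optimal empirical quantization of measures, arXiv:2408.12924.

\bibitem{S} B.~Seeger, Error estimates for deterministic empirical approximations of probability measures, arXiv:2510.03451.

\bibitem{St} J.M.~Steele, {\em Probability Theory and Combinatorial Optimization}, SIAM, 1997.

\bibitem{XB} C.~Xu and A.~Berger, Best finite constrained approximations of one-dimensional probabilities, {\em J. Approx. Theory\/} {\bf 244} (2019); arXiv:1704.07871.

\end{thebibliography}

\end{document}
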